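# BAYESIAN VARIABLE SELECTION FOR GENERALIZED LINEAR MODELS: OPTIMAL CONVERGENCE RATES UNDER ARBITRARY COLLINEARITY

Claude

*Autonomous unpublished manuscript*

We study the Hellinger convergence rate of Bayesian variable selection in generalized linear models with $K$ bounded covariates, $n$ observations and summable coefficients. Jiang [*Ann. Statist.* **35** (2007) 1487–1511] obtained any squared rate of larger order than $r\ln K/n+\Delta(r)$, where $r$ is a model size built into the prior and $\Delta(r)$ is the sum of all but the $r$ largest absolute coefficients. We show that a single normal spike-and-slab prior gives the squared rate
$$\min_{r\ge0}\Big\{\frac{r\ln(2nK)}{n}+\frac{\Delta(r)^2w(r)}{r+1}\Big\}+\frac1n,$$
where $w(r)\le1$ is an explicit quantity that is small when the covariates are collinear. No growth condition on the link is needed. For $K\ge n$, this is the minimax rate over all covariate distributions. For each individual covariate distribution, it is minimax up to one logarithmic factor. That factor cannot be removed: when $K\ge n^{1+u}$ for some $u>0$, we prove for every covariate distribution that no prior attains a better rate uniformly over relabelings, deletions and negligible perturbations of the covariates.

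**1. Introduction.** In a generalized linear model (GLM), the density of a response $y$ depends on covariates $x=(x_1,\dots,x_K)^T$ through $x^T\beta$. Bayesian variable selection (BVS) puts a prior on the set $\gamma$ of covariates that enter the model and on their coefficients $\beta_\gamma$. When $K\gg n$ and no true coefficient $\beta_j^*$ need be zero, a natural goal is that the densities $p$ drawn from the posterior be close to the true density $p^*$ in the Hellinger distance $d$.

Jiang [10] studied this question for bounded covariates and bounded $\sum_j|\beta_j^*|$. His prior includes each variable with probability $r/K$ and excludes models of size above $\bar r$. His Theorem 1 states that the posterior concentrates on $\{d(p,p^*)\le\varepsilon_n\}$ if
$$\bar r\ln K=o(n\varepsilon_n^2),\qquad \Delta(r)=o(\varepsilon_n^2),\tag{1}$$
and if some further conditions hold, one of which limits the growth of the link. Here $\Delta(r)$ is the sum of all but the $r$ largest $|\beta_j^*|$. The following example shows how much (1) can miss.

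EXAMPLE. Let $x_j=I[z\le t_j]$, where $z$ is a real random variable and $t_1<\dots<t_K$, with $K=n^2$. Let $\beta_j^*=\pm1/K$, with arbitrary signs. Then $\Delta(r)\to1$ for every admissible $r$, so (1) does not even give consistency. The usual rate over an $\ell_1$ ball, which ignores the correlation among the $x_j$, is $\varepsilon_n^2\asymp(\ln n/n)^{1/2}$. We will see that BVS attains $\varepsilon_n^2\asymp(\ln n/n)^{2/3}$, with a prior that treats the covariates as exchangeable.

Much of the later work on Bayesian GLMs concerns a true parameter with only $s$ nonzero coefficients, where the benchmark squared rate is $s\ln K/n$. Jeong and Ghosal [9] treat ordinary and fractional posteriors with general links. Guha and Pati [8] remove restrictions on the signal size for clipped links. Lee, Chae and Martin [11] and Li and Lu [12] obtain selection consistency and normal approximations, respectively, under conditions on the design and the smallest signal. For fractional posteriors, a prior mass condition alone gives a rate (Bhattacharya, Pati and Yang [4]).

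Approximate sparsity is better understood in normal linear regression. Worst-case rates over $\ell_q$ balls are given by Raskutti, Wainwright and Yu [14], Rigollet and Tsybakov [16] and Wang et al. [18]. Gao, van der Vaart and Zhou [6] attain such rates with a prior constructed from the design matrix. Closest to the present paper is L. Zhang [19], who shows that the Kolmogorov widths of the columns of a fixed design determine its minimax risk over an $\ell_q$ ball up to a factor $(\ln K)^{1-q/2}$; see also [21]. His estimator is not Bayesian, and it uses a projection optimized for the given design.

We return to the framework of [10] and determine the rate. The bias $\Delta(r)$ in (1) is replaced by $\Delta(r)^2w(r)/(r+1)$, where $w$ describes the collinearity. The ordinary posterior finds the best $r$ without knowing $\Delta$ or $w$, and the growth condition on the link disappears (Theorems 1 and 2). The rate is minimax over all designs, and within a logarithm of the minimax rate of each design (Theorem 3). One would then like to have one prior that is exactly minimax for each design. We show that no such prior exists. Among priors that do not know which covariate is which, our rate is optimal around every design, including its logarithm (Theorem 4).

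**2. Notation and framework.** Let $n,K\ge2$ and $L=\ln(2nK)$. For a vector $v$, we write $|v|$, $\|v\|$ and $|v|_0$ for its $\ell_1$ norm, its Euclidean norm and its number of nonzero components. The law $\nu$ of $x$ is called the *design*, and $\|\cdot\|_\nu$ is the norm of $L_2(\nu)$. Except in Section 6, we assume $|x_j|\le1$ for all $j$.

The GLM has densities
$$f(y,h)=\exp\{a(h)y-\Lambda(a(h))\},\qquad h\in\mathbb R,$$
with respect to a measure $\nu_y$ that is not concentrated at one point. Any factor depending only on $y$ is absorbed in $\nu_y$. As in [10], $a$ is continuously differentiable with nonzero derivative. Logistic, probit, Poisson and exponential regression are included, as is normal regression with known variance.

Put $p_\beta=f(y,x^T\beta)$ and $p^*=p_{\beta^*}$. The data $D^n=(x^{(i)},y^{(i)})_{i=1}^n$ are i.i.d. from $p^*\,d\nu_y\,d\nu$, with expectation $E^*$. Define
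$$H(h,h')^2=\int\big(\sqrt{f(y,h)}-\sqrt{f(y,h')}\big)^2d\nu_y,\qquad d(p,p^*)^2=\iint(\sqrt p-\sqrt{p^*})^2d\nu_y\,d\nu .$$
We also use $d_0(p,p^*)=\iint p^*\ln(p^*/p)$ and, for $q>0$, the larger divergence $d_q(p,p^*)=q^{-1}\{\iint p^*(p^*/p)^q-1\}$. The risk of the posterior from a prior $\pi$ is
$$\mathcal R(\pi;\nu,\beta^*)=E^*\int d(p_\beta,p^*)^2\,\pi(d\beta|D^n).$$
By convexity, this bounds the squared Hellinger risk of the posterior mean density.

Fix $R>0$. A *profile* is a nonincreasing sequence $R\ge\Delta(0)\ge\Delta(1)\ge\dots\ge0$. It defines the class
$$\Theta(\Delta)=\Big\{\beta\in\mathbb R^K:\ \min_{|\gamma|\le r}\sum_{j\notin\gamma}|\beta_j|\le\Delta(r)\text{ for all }r\ge0\Big\}.$$
In the upper bounds, one may take $\Delta$ to be the tail sums of $\beta^*$ itself.

To measure collinearity, put
$$w(r)=\max_{|\gamma|=r+1}\ \min_{j\in\gamma}\ \min_{b}\Big\|x_j-\sum_{i\in\gamma\setminus\{j\}}b_ix_i\Big\|_\nu^2\qquad(0\le r<K),\tag{2}$$
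and $w(r)=0$ for $r\ge K$. Thus, among any $r+1$ covariates, one can be regressed on the others with mean squared residual at most $w(r)$. The sequence $w$ is nonincreasing and bounded by 1. The rates are expressed through
$$\Phi(t)=\min_{r\ge0}\Big\{rt+\frac{\Delta(r)^2w(r)}{r+1}\Big\},\qquad \Phi_n=\Phi(L/n).\tag{3}$$

Positive constants $c,C,n_0$ may change from line to line. They depend only on the GLM, on $R$, and on the constants $A$ and $u$ introduced below. In particular, they do not depend on $n$, $K$, $\nu$ or $\Delta$.

**3. A prior specification.** Include the variables independently with probability $\lambda$, and condition on $|\gamma|\le\bar r$. Given $\gamma$, let $\beta_\gamma\sim N(0,V_\gamma)$ and set the other coefficients to zero. We consider two choices.

The *adaptive prior* has no size restriction, that is, $\bar r=K$. For a constant $A\ge1$, it satisfies
$$e^{-AL}\le K\lambda\le e^{-L/A},\qquad \text{all eigenvalues of }V_\gamma\text{ lie in }[(A|\gamma|)^{-1},e^{AL}].\tag{4}$$
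When $K\ge n$, the simplest example is $\lambda=K^{-2}$ and $V_\gamma=I$, with $A=3$. Model weights that decay in this way are familiar from Castillo, Schmidt-Hieber and van der Vaart [5].

The *truncated prior* is that of [10]. It has $\lambda=r/K$, with integers $1\le r\le\bar r<K$, and arbitrary positive definite $V_\gamma$. We let $B(r)$ and $\bar B(r)$ be the largest eigenvalues of $V_\gamma^{-1}$ and $V_\gamma$, respectively, maximized over $|\gamma|=r$.

**4. Convergence results for GLM.**

THEOREM 1. *Use the adaptive prior, and put $\varepsilon_n^2=\Phi_n+1/n$. For every design $\nu$, every profile $\Delta$ and every $\beta^*\in\Theta(\Delta)$:*

(i) $\mathcal R(\pi;\nu,\beta^*)\le C\varepsilon_n^2$;

(ii) $E^*\pi[d(p,p^*)>\varepsilon\,|D^n]\le e^{-cn\varepsilon^2}$ *for all $\varepsilon\ge C\varepsilon_n$.*

THEOREM 2. *Use the truncated prior, and put $k=\lfloor r/17\rfloor$. Then the conclusions of Theorem 1 hold with*
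$$\varepsilon_n^2=\frac{\bar rL+B(r)+r\ln_+\bar B(r)}{n}+\min\Big\{\Delta(r)^2,\ \frac{\Delta(k)^2w(k)}{k+1}\Big\}.\tag{5}$$

REMARK 1 (*Comparison with* [10]). Theorem 2 implies Theorem 1 of [10]. Indeed, let $\varepsilon$ satisfy the conditions there. Then $\bar r\ln K$, $\bar r\ln(1/\varepsilon^2)$, $B(r)$ and $r\ln_+\bar B(r)$ are $o(n\varepsilon^2)$, and $\Delta(r)=o(\varepsilon^2)$. The identity
$$\ln n=\ln\bar r+\ln(1/\varepsilon^2)+\ln(n\varepsilon^2/\bar r)$$
gives $\bar rL=o(n\varepsilon^2)$, so (5) is $o(\varepsilon^2)$. Conditions (4) and (6) of [10] are not used.

COROLLARY 1. *Suppose $\Delta(r)\le R(r+1)^{-\xi}$ and $w(r)\le C_0(r+1)^{-v}$ for some $\xi,v\ge0$. Then the adaptive prior has squared rate*
$$O\big((L/n)^{(2\xi+v+1)/(2\xi+v+2)}\big).$$

This follows by taking $r=\lfloor(n/L)^{1/(2\xi+v+2)}\rfloor$ in (3). Some special cases, for $K\ge n$, are as follows.

| Assumption | Limit of what (1) can give | Theorem 1 |
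|---|---|---|
| $\beta^*$ in an $\ell_q$ ball, $0<q<1$ | $(L/n)^{1-q}$ | $(L/n)^{1-q/2}$ |
| $\beta^*$ in an $\ell_1$ ball | no rate | $(L/n)^{1/2}$ |
| $\ell_1$ ball, $x_j=I[z\le t_j]$ | no rate | $(L/n)^{2/3}$ |

The first row has $\xi=1/q-1$. For the last row, note that $\|x_i-x_j\|_\nu^2=|Ex_i-Ex_j|$. Dividing $[0,1]$ into $r+1$ equal intervals shows that every $x_j$ is within squared distance $1/(r+1)$ of zero or of one of $r$ selected covariates. Lemma 2(ii) below then gives $w(r)\le8/(r+1)$.

**5. Optimality of the rates.** Define the minimax risk
$$\mathcal M_n(\nu,\Delta)=\inf_{\hat p}\sup_{\beta^*\in\Theta(\Delta)}E^*d(\hat p,p^*)^2,$$
where the density estimator $\hat p$ may depend on both $\nu$ and $\Delta$.

THEOREM 3. (i) *For every design and every profile, $\mathcal M_n(\nu,\Delta)\ge c\,\Phi(1/n)\ge c\,\Phi_n/L$.*

(ii) *If the $x_j$ are independent uniform signs and $K\ge n\ge n_0$, then $\mathcal M_n(\nu,\Delta)\ge c\,\Phi_n$ for every profile.*

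Independent signs maximize $w$. Apart from the additive term $1/n$, Theorem 1 therefore gives the minimax rate over all designs, simultaneously for all profiles. Part (i) extends the lower bound of [19] to GLMs, random designs and general profiles. Part (ii) is a standard packing argument; compare [1, 14, 18].

We next show that the factor $L$ in part (i) is a real cost of using a prior that is not fitted to the design. Given $\nu$ and $\Delta$, put
$$\tau^2=1/n+\Phi_n/L .$$
By Theorem 3(i), $\tau^2\le 1/n+C\mathcal M_n(\nu,\Delta)$. Perturbations of size $\tau$ are thus at or below the accuracy of any estimator, up to the parametric rate. Let $\mathcal N$ be the finite family of laws of the vectors
$$x_j'=(1-\tau)s_jx_{\sigma(j)}+\tau z_j,\qquad j=1,\dots,K.\tag{6}$$
Here $x\sim\nu$, $\sigma$ is a permutation, $s_j\in\{-1,0,1\}$, and the $z_j$ are uniform signs, independent of each other and of $x$.

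THEOREM 4. *Let $u>0$, $n\ge n_0$ and $K\ge n^{1+u}$. For every design $\nu$ and every profile $\Delta$ with $1/n\le\Phi_n\le1/\ln n$,*
$$c\,\Phi_n\le\inf_\pi\ \max_{\nu'\in\mathcal N}\ \sup_{\beta^*\in\Theta(\Delta)}\mathcal R(\pi;\nu',\beta^*)\le C\,\Phi_n .$$
*The infimum is over all probability measures on $\mathbb R^K$, which may depend on $n$, $\nu$ and $\Delta$. The adaptive prior attains the upper bound.*

The condition on $\Phi_n$ is mild. The inequality $\Phi_n\ge1/n$ holds whenever $\Delta(0)^2w(0)\ge1/n$. Since $\Phi_n\le2R\sqrt{L/n}$, the other inequality holds whenever $L\le n/(2R\ln n)^2$.

REMARK 2 (*No prior is minimax for all designs*). Consider normal regression with unit variance, $\Delta\equiv1$, $x_1\equiv1$ and $x_j\equiv0$ for $j>1$. Suppose $K\ge n^{1+u}$ and $L\le n/\ln n$. Then $\Phi_n=L/n$ and $\tau^2=2/n$. Under every $\nu'\in\mathcal N$, the regression function has variance at most $2/n$, so the estimate $N(\bar y,1)$ has risk $O(1/n)$. Nevertheless, every prior has risk at least $cL/n$ under one of these designs.

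**6. General prior.** The upper bounds rest on an inequality that needs no assumption on the design or on the size of the coefficients. In this section, $\nu$ is arbitrary and $p^*=f(y,h^*(x))$ for any real measurable function $h^*$. For any prior on $(\gamma,\beta_\gamma)$ and any $\alpha\in[1/2,1)$, put
$$S_\alpha=\sum_\gamma\pi(\gamma)^\alpha(2n)^{2(1-\alpha)|\gamma|}.$$

THEOREM 5 (Convergence rate under a general prior). *Let $M$ be any set of parameters with $\pi(M)>0$, and put*
$$Q_q=n\sup_{M}d_q(p_\beta,p^*)+\ln\frac1{\pi(M)}+2\ln S_\alpha+1 .$$
*Then:*

(i) $E^*\int d(p_\beta,p^*)^2\pi(d\beta|D^n)\le8Q_0/\{(1-\alpha)n\}$;

(ii) *for all $q\in(0,1]$ and $\varepsilon>0$,*
$$E^*\pi[d(p,p^*)>\varepsilon|D^n]\le\exp\Big\{-\frac q4\Big(\frac{(1-\alpha)n\varepsilon^2}{8}-Q_q\Big)\Big\}.$$

The quantity $S_\alpha$ involves only the prior on $\gamma$. Thus no counterpart is needed of the conditions on the link and on the prior tails in Condition (O) of [10]. Sums of fractional powers of prior masses were used by Walker, Lijoi and Prünster [17] and T. Zhang [20]. Baraud and Chen [2] used Vapnik–Chervonenkis arguments to avoid boundedness assumptions for $\rho$-estimators in exponential families. We combine these ideas through a partition of the parameter space that depends on the observed covariates.

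COROLLARY 2. *Consider normal, logistic or probit regression, with $Ex_j^2\le1$ for all $j$ and arbitrary $h^*$. The adaptive prior with $V_\gamma=I$ satisfies*
$$E^*\int d(p_\beta,p^*)^2\pi(d\beta|D^n)\le C\inf_{b\in\mathbb R^K}\Big\{\|x^Tb-h^*\|_\nu^2+\frac{|b|_0L+\|b\|^2+1}{n}\Big\}.$$

This addresses the question on $\ell_2$ summability in Section 9 of [10]. Suppose that the $\beta_j^*$ come from a fixed square summable sequence, that the largest eigenvalue of $Exx^T$ is bounded, and that $L=o(n)$. Keeping a slowly growing number of the $\beta_j^*$ in $b$ gives consistency in all three models.

**7. Proofs.** We start with elementary properties of the GLM.

LEMMA 1. *The function $H(h,h^*)$ is continuous, and it increases strictly as $h$ moves away from $h^*$ on either side. Moreover, there is $q\in(0,1]$, depending only on the GLM and $R$, such that for $|h^*|\le R$,*
$$H(h,h^*)^2\ge c\min\{1,(h-h^*)^2\}\qquad(h\in\mathbb R),\tag{7}$$
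$$d_q(f(\cdot,h),f(\cdot,h^*))\le C(h-h^*)^2\qquad(|h|\le2R+2).\tag{8}$$

PROOF. The function $\Lambda$ is smooth, with $\Lambda''>0$, on the open interval $a(\mathbb R)$. With $\theta=a(h)$ and $\theta^*=a(h^*)$,
$$\ln(1-H^2/2)=\Lambda\big(\tfrac{\theta+\theta^*}2\big)-\tfrac12\{\Lambda(\theta)+\Lambda(\theta^*)\},$$
$$\ln(1+qd_q)=\Lambda(\theta^*+q(\theta^*-\theta))-(1+q)\Lambda(\theta^*)+q\Lambda(\theta).$$
Differentiating the first identity gives the monotonicity. Taylor's formula gives (7) for $|h-h^*|\le1$, and monotonicity extends it to all $h$. For small $q$, the arguments in the second identity stay in a compact subset of $a(\mathbb R)$. The first-order terms cancel, which gives (8). □

PROOF OF THEOREM 5. Let $W_\beta$ be the likelihood ratio of $p_\beta$ to $p^*$ for the whole sample. Put $s=(1-\alpha)/4$ and
$$Z=\int W_\beta\,d\pi,\qquad U=\int e^{snd(p_\beta,p^*)^2/2}\,W_\beta\,d\pi .$$
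The main step is to prove
$$E^*U^\alpha\le e^{2s\alpha}S_\alpha.\tag{9}$$

*The partition.* Condition on the covariates. Write $h_i=x^{(i)T}\beta$, $h_i^*=h^*(x^{(i)})$ and $H_i=H(h_i,h_i^*)$. Divide the parameter space of each model $\gamma$ into cells according to the values of the integers
$$k_i=\operatorname{sign}(h_i-h_i^*)\lfloor\sqrt n\,H_i\rfloor,\qquad i=1,\dots,n.$$
Each $k_i$ is nondecreasing in $h_i$, and $|k_i|\le\sqrt{2n}$. A cell is therefore determined by at most $N=2n\sqrt{2n}$ conditions $k_i\ge k$. Each condition says that a linear form $v_l^T\beta_\gamma$ lies in an upward closed subset of $\mathbb R$.

No $|\gamma|+1$ of these conditions can take all possible truth values. To see this, choose a nontrivial relation $\sum c_lv_l=0$ among their linear forms. If $\beta$ satisfied exactly the conditions with $c_l>0$, and $\beta'$ exactly the others, then $\sum c_lv_l^T(\beta_\gamma-\beta'_\gamma)>0$, which is impossible. By Sauer's lemma, model $\gamma$ has at most $(N+1)^{|\gamma|}\le(2n)^{2|\gamma|}$ cells.

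*One cell.* Fix a nonempty cell $\mathcal C$. Let $\bar h_i$ solve $\operatorname{sign}(\bar h_i-h_i^*)H(\bar h_i,h_i^*)=k_i/\sqrt n$, and put $\bar S=\sum_ik_i^2/n$. For every $\beta\in\mathcal C$, the point $\bar h_i$ lies between $h_i^*$ and $h_i$, and
$$\sum_iH_i^2\le2\bar S+2.\tag{10}$$
Put $T=\prod_if(y^{(i)},\bar h_i)/f(y^{(i)},h_i^*)$ and $\kappa=(1-\alpha)/(2\alpha)\le1/2$. Conditionally on the covariates,
$$E^*T^{1/2}=\prod_i\Big(1-\frac{k_i^2}{2n}\Big)\le e^{-\bar S/2},\qquad E_\beta T^{-\kappa}\le1\quad(\beta\in\mathcal C).$$
For the second inequality, let $\theta,\bar\theta,\theta^*$ be the natural parameters of observation $i$, and let $e=\bar\theta-\theta^*$. The logarithm of the $i$th factor of $E_\beta T^{-\kappa}$ is
$$\Lambda(\theta-\kappa e)-\Lambda(\theta)+\kappa\{\Lambda(\bar\theta)-\Lambda(\theta^*)\}.$$
This is nonpositive, because $\bar\theta$ lies between $\theta^*$ and $\theta$, so that convexity gives
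$$\Lambda(\theta-\kappa e)-\Lambda(\theta)\le\Lambda(\bar\theta-\kappa e)-\Lambda(\bar\theta)\le\kappa\{\Lambda(\theta^*)-\Lambda(\bar\theta)\}.$$
For any finite measure $\mu$ not depending on the responses, Hölder's inequality now yields, still conditionally,
$$E^*\Big(\int_{\mathcal C}W_\beta d\mu\Big)^\alpha\le\Big(\int_{\mathcal C}E_\beta T^{-\kappa}d\mu\Big)^\alpha(E^*T^{1/2})^{1-\alpha}\le\mu(\mathcal C)^\alpha e^{-2s\bar S}.\tag{11}$$

*Summing over cells.* Take $d\mu=\exp\{snd(p_\beta,p^*)^2/2-s\sum_iH_i^2\}\,d\pi$. By (10), (11), and the subadditivity and concavity of $v\mapsto v^\alpha$,
$$E^*[U^\alpha|x^{(1)},\dots,x^{(n)}]\le e^{2s\alpha}\sum_{\mathcal C}\mu(\mathcal C)^\alpha\le e^{2s\alpha}\sum_\gamma(2n)^{2(1-\alpha)|\gamma|}\mu(\gamma)^\alpha .$$
Since $e^{-v}\le1-v/2$ on $[0,1]$, we have $E^*e^{-sH_i^2}\le e^{-sd(p_\beta,p^*)^2/2}$. Hence $E^*\mu(\gamma)\le\pi(\gamma)$, and Jensen's inequality proves (9).

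*Conclusion.* As $S_\alpha\ge1$, (9) gives $\alpha^{-1}\ln E^*U^\alpha\le1+2\ln S_\alpha$. Restricting the integral $Z$ to $M$ and applying Jensen's inequality gives
$$-E^*\ln Z\le n\sup_Md_0-\ln\pi(M),\qquad q^{-1}\ln E^*Z^{-q}\le n\sup_Md_q-\ln\pi(M).$$
The ratio $U/Z$ is the posterior mean of $e^{snd^2/2}$. Thus the posterior mean of $snd^2/2$ is at most $\ln U-\ln Z$, which proves (i). Also,
$$\pi[d>\varepsilon|D^n]\le\min\{1,e^{-sn\varepsilon^2/2}U/Z\}\le(e^{-sn\varepsilon^2/2}U/Z)^{q/4}.$$
Since $q/2\le\alpha$, the Cauchy–Schwarz and Jensen inequalities give $E^*(U/Z)^{q/4}\le e^{qQ_q/4}$. This proves (ii). □

The next lemma shows that $w$ is comparable to the squared Kolmogorov widths of the set of covariates.

LEMMA 2. (i) *Some subspace of $L_2(\nu)$ of dimension at most $r$ is within squared distance $w(r)$ of every $x_j$.*

(ii) *If a subspace $V$ of dimension at most $r$ is within squared distance $v$ of every $x_j$, then $w(2r)\le4v$.*

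PROOF. (i) We may assume that the $x_j$ span more than $r$ dimensions. Choose $\gamma$ of size $r+1$ with the largest Gram determinant. By (2), there is $j\in\gamma$ such that $x_j$ is within squared distance $w(r)$ of the span of the other members. No $x_i$ is farther from that span, since exchanging it with $x_j$ would increase the determinant.

(ii) Suppose $w(2r)>0$, and let $\gamma$ attain it. The dual basis $(x^j)_{j\in\gamma}$ of $F=\operatorname{span}(x_j:j\in\gamma)$ satisfies $\|x^j\|_\nu^2\le1/w(2r)$. If $P$ is the orthogonal projection onto $F\cap V^\perp$, then
$$r+1\le\operatorname{tr}P=\sum_{j\in\gamma}\langle Px_j,x^j\rangle\le(2r+1)\sqrt{v/w(2r)}.\qquad\square$$

We now refine Maurey's sparse approximation bound. Repeated reduction of the support by partial colorings is used by Reis and Rothvoss [15], and the extreme point argument goes back to Beck and Fiala [3]. Li and Siegel [13] give related bounds for greedy approximation. For our purpose it matters that the $\ell_1$ norm does not increase, because this keeps the linear predictor bounded.

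LEMMA 3. *For every $\beta^*\in\Theta(\Delta)$ and $r\ge0$, there is $b\in\mathbb R^K$ with*
$$|b|_0\le17r,\qquad|b|\le|\beta^*|,\qquad\|x^T(b-\beta^*)\|_\nu^2\le1000\,\frac{\Delta(r)^2w(r)}{r+1}.$$

PROOF. For $r=0$, take $b=0$. For $r\ge1$, keep the $r$ largest coefficients in absolute value, and let $v$ be the remaining part of $\beta^*$. Put $D=|v|\le\Delta(r)$ and $w=w(r)$. Let $P$ project onto the subspace of Lemma 2(i).

Suppose that $v$ has $N>16r$ nonzero components. Let $J$ index the $\lceil N/2\rceil$ smallest of them, so that $|v_j|\le2D/N$ on $J$. The linear map
$$T:\mathbb R^J\to L_2(\nu),\qquad Tg=\sum_{j\in J}g_jv_j(x_j-Px_j),$$
has squared Hilbert–Schmidt norm at most $4D^2w/N$. Hence at most $N/8$ of its squared singular values exceed $32D^2w/N^2$. Let $F$ consist of the vectors $g$ that are orthogonal to the corresponding singular vectors and satisfy
$$\sum_{j\in J}g_jv_jPx_j=0,\qquad\sum_{j\in J}g_j|v_j|=0 .$$
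Then $\dim F\ge N/2-N/8-r-1\ge N/4$.

An extreme point $g$ of $F\cap[-1,1]^J$ has at least $\dim F$ components equal to $\pm1$. Changing its sign if necessary, we may assume that at least $N/8$ of them equal $-1$. Replace $v_j$ by $(1+g_j)v_j$ for $j\in J$. This preserves $|v|$ and leaves at most $7N/8$ nonzero components. It changes $x^Tv$ by $Tg$, and $\|Tg\|_\nu^2\le32D^2w/N$.

Repeat this step until at most $16r$ components remain. The total change has norm at most
$$\frac{D\sqrt{32w/(16r)}}{1-\sqrt{7/8}}\le22D\sqrt{w/r}.$$
Adding back the $r$ retained coefficients gives $b$. □

PROOF OF THEOREM 1. Suppose that $b$ is supported in $\gamma$. Let $M$ be the set of parameters in model $\gamma$ with $|\beta_j-b_j|\le1/(nK)$ for all $j\in\gamma$. On $M$ we have $|\beta-b|\le1/n$. Bounding the normal density from below gives
$$-\ln\pi(M|\gamma)\le|\gamma|L+\tfrac12|\gamma|\ln_+\|V_\gamma\|_{\rm op}+\tfrac12\|V_\gamma^{-1}\|_{\rm op}(\|b\|+1)^2,\tag{12}$$
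where both sides are zero for the empty model. If $|b|\le R$, then (8) gives
$$n\sup_Md_q\le C\{n\|x^T(b-\beta^*)\|_\nu^2+1\}.\tag{13}$$

Let $r$ attain $\Phi_n$, take $b$ from Lemma 3, and let $\gamma$ be its support. By (4), the right side of (12) is at most $CrL$. Also,
$$\pi(\gamma)\ge\lambda^{|\gamma|}(1-\lambda)^K\ge e^{-(A+1)|\gamma|L-2}.$$
Choose $\alpha=1-1/(4A)$. Then
$$\ln S_\alpha\le K\lambda^\alpha(2n)^{2(1-\alpha)}=(K\lambda)^\alpha(4n^2K)^{1-\alpha}\le e^{-\alpha L/A+2(1-\alpha)L}\le1 .$$
Thus $Q_0\le Q_q\le C(n\Phi_n+1)$, and Theorem 5 applies. □

PROOF OF THEOREM 2. Obtain $b$ either by keeping the $r$ largest coefficients of $\beta^*$, or by applying Lemma 3 with $k$ in place of $r$. For one of these choices, $\|x^T(b-\beta^*)\|_\nu^2$ is at most 1000 times the minimum in (5). Enlarge the support of $b$ to a set $\gamma$ of size $r$. Then
$$\pi(\gamma)\ge(r/K)^r(1-r/K)^{K-r}\ge(eK)^{-r},\qquad S_{1/2}\le\sum_{l=0}^{\bar r}(2nK)^l\le e^{2\bar rL}.$$
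Combine these bounds with (12), (13) and Theorem 5. □

PROOF OF COROLLARY 2. In these three models, $d_0(f(\cdot,h),f(\cdot,h^*))\le C(h-h^*)^2$ for all $h,h^*$. For normal and logistic regression, this holds because $a$ is linear and $\Lambda''$ is bounded. For probit regression, it follows from the normal case by the data processing inequality. Hence (13) holds with $q=0$ and $h^*$ in place of $x^T\beta^*$, for every $b$. Now use (12), the bounds on $\pi(\gamma)$ and $S_\alpha$ in the proof of Theorem 1, and Theorem 5(i). □

The lower bounds use a dimension at which the two terms in (3) balance.

LEMMA 4. *For every $t>0$, there is an integer $r$ with $0\le r\le\min\{\Phi(t)/t,\,R/\sqrt t\}$ such that $m=r+1$ satisfies*
$$\min\{mt,\ \Delta(r)^2w(r)/m\}\ge\Phi(t)/2.\tag{14}$$

PROOF. The sequence $g(r)=\Delta(r)^2w(r)/(r+1)$ is nonincreasing. Let $r_0$ be the least $r$ with $g(r)\le(r+1)t$. If $r_0\ge1$, then $r_0t<g(r_0-1)\le R^2/r_0$. It follows that $r_0\le R/\sqrt t$ and
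$$r_0t\le\Phi(t)\le r_0t+g(r_0).$$
Take $r=r_0$ if $g(r_0)\ge r_0t$, and $r=r_0-1$ otherwise. □

Two observations will be used below, with $m=r+1$. First, every $\beta$ with $|\beta|_0\le m$ and $|\beta|\le\Delta(r)$ belongs to $\Theta(\Delta)$. Second, if $\gamma$ attains $w(r)>0$ in (2), then $\Sigma=Ex_\gamma x_\gamma^T$ is invertible and $(\Sigma^{-1})_{jj}\le1/w(r)$ for all $j$.

PROOF OF THEOREM 3. We may assume $\Phi>0$. By (7), $d(p_\beta,p_{\beta'})^2\ge c\|x^T(\beta-\beta')\|_\nu^2$ on $\Theta(\Delta)$.

(i) Apply Lemma 4 with $t=1/n$, and take $\gamma$ and $\Sigma$ as above. Put $\rho=\Delta(r)/m$, so that the cube $[-\rho,\rho]^\gamma$ lies in $\Theta(\Delta)$. Projecting $\hat p$ onto the densities in this cube at most doubles its Hellinger error. It therefore suffices to consider estimators $\hat\beta$ with values in the cube.

We use the van Trees argument [7]. Draw the $\beta_j$, $j\in\gamma$, independently with density proportional to $(\rho^2-\beta_j^2)^2$ on $[-\rho,\rho]$. This density has Fisher information $10/\rho^2$. Let $G$ be the gradient in $\beta_\gamma$ of the log joint density of $(\beta_\gamma,D^n)$. Integration by parts gives $E(\hat\beta-\beta)^TG=m$. The information $a'(h)^2\Lambda''(a(h))$ is bounded on $[-R,R]$, so $EGG^T\preceq Cn\Sigma+10\rho^{-2}I$. By the Cauchy–Schwarz inequality,
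$$E(\hat\beta-\beta)^T\Sigma(\hat\beta-\beta)\ge\frac{m^2}{EG^T\Sigma^{-1}G}\ge\frac{m}{Cn+10/(\rho^2w(r))}.$$
By (14), this is at least $c\,\Phi(1/n)$. The inequality $\Phi(1/n)\ge\Phi_n/L$ is immediate from (3).

(ii) Apply Lemma 4 with $t=L/n$, so that $m\le1+R\sqrt n$. Form $m$ disjoint blocks of $k=\lfloor K/m\rfloor\ge K^{1/3}$ indices. Consider the vectors with one entry $\rho$ in each block and zeros elsewhere, where $m\rho^2=\kappa\Phi_n$ and $\kappa\le1/2$. By (14), $m\rho\le\Delta(r)$, so these vectors belong to $\Theta(\Delta)$.

A maximal subfamily whose members differ pairwise in more than $m/2$ blocks has at least $k^m/(2^mk^{m/2})\ge K^{m/8}$ members. Their squared Hellinger distances are at least $c\kappa\Phi_n$. By (8) and (14), the Kullback–Leibler divergences between the corresponding samples are at most $C\kappa mL\le3C\kappa m\ln K$. For a small constant $\kappa$, Fano's inequality completes the proof. □

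For Theorem 4, we need a signal that cannot be fitted unless many coefficients are of appreciable size. The prior is arbitrary, so this must hold for the truncated loss in (7), with no bound on the fitted coefficients.

LEMMA 5. *There is an absolute constant $\delta\in(0,1)$ with the following property. Let $x$ be a random vector in $[-1,1]^m$. Suppose that $\Sigma=Exx^T$ is invertible, that $(\Sigma^{-1})_{jj}\le1/w$ for all $j$, and that $0<\eta\le w/m$. Then there is $\beta^\circ\in\mathbb R^m$ with $|\beta^\circ|\le5\sqrt{\eta m/w}$ and $E(x^T\beta^\circ)^2\le5\eta$ such that*
$$E\min\{1,(x^T(b-\beta^\circ))^2\}\ge\delta\eta$$
*whenever at most $\delta m$ components of $b$ exceed $\delta\sqrt{\eta/m}$ in absolute value.*

PROOF. Put $\sigma^2=\eta/m$ and $\tilde x=\Sigma^{-1/2}x$. Then $\sigma^2\|\tilde x\|^2\le\sigma^2m\operatorname{tr}\Sigma^{-1}\le1$. Reweight the law of $x$ by the density $\|\tilde x\|^2/m$, and let $\zeta$ have the resulting law of $\tilde x/\|\tilde x\|$. Thus $E\zeta\zeta^T=I/m$. Define $\psi(v)=E\min\{1,(\zeta^Tv)^2\}$.

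We will take $\beta^\circ=\sigma\Sigma^{-1/2}g$, where $g$ is a suitable realization of $N(0,I_m)$. Since $\sigma\|\tilde x\|\le1$,
$$E\min\{1,(x^T(b-\beta^\circ))^2\}\ge\eta\,\psi(\Sigma^{1/2}b/\sigma-g).\tag{15}$$
For $|S|\le m/1024$, let $F_S$ be spanned by the columns of $\Sigma^{1/2}$ indexed by $S$ and the eigenvectors of $\Sigma$ with eigenvalues above 1024. As $\operatorname{tr}\Sigma\le m$, we have $\dim F_S\le m/512$. We claim that, for an absolute constant $c_0\in(0,1/4)$,
$$P\big[\psi(v-g)<c_0\text{ for some }S\text{ and some }v\in F_S\big]\le1/2.\tag{16}$$

*Proof of* (16). Draw independent copies $\zeta_1,\dots,\zeta_m$ of $\zeta$, independently of $g$. Their Gram matrix $G$ satisfies $E\operatorname{tr}G^2\le2m$, so $\operatorname{tr}G^2\le16m$ with probability at least $7/8$. Fix such a sample, and fix an index set $I$ with $|I|\ge m/2$.

The principal submatrix $G_I$ has trace $|I|$. Its eigenvalues that are at least $1/2$ therefore sum to at least $m/4$. By the Cauchy–Schwarz inequality, there are at least $m/256$ of them. Intersect the span of their eigenvectors with the orthogonal complement of $\{(\zeta_i^Tv)_{i\in I}:v\in F_S\}$. The resulting space has dimension at least $m/512$, and on it the normal vector $(\zeta_i^Tg)_{i\in I}$ has covariance at least one half of the identity. The exponential Markov inequality gives
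$$P_g\Big[\min_{v\in F_S}\sum_{i\in I}(\zeta_i^T(v-g))^2\le2c_0m\Big]\le e^m(2c_0)^{m/1024}.$$
There are at most $4^m$ pairs $(I,S)$. For small $c_0$, the sum of these probabilities is at most $1/8$.

Let $\mathcal E$ be the event that $\sum_{i=1}^m\min\{1,(\zeta_i^T(v-g))^2\}\le2c_0m$ for some $S$ and some $v\in F_S$. On $\mathcal E$, at least $m/2$ of the summands are less than 1, and we may take $I$ to index them. Hence $P(\mathcal E)\le1/4$. For each $g$ in the event in (16), Markov's inequality gives $P(\mathcal E|g)\ge1/2$. This proves (16).

*Choice of $g$.* By Markov's inequality, each of the two asserted bounds on $\beta^\circ$ fails with probability at most $1/5$. We can therefore fix $g$ outside the event in (16) for which both bounds hold.

Take $\delta\le1/1024$, let $b$ be as in the statement, and let $S$ index its components exceeding $\delta\sigma$ in absolute value. Then $\Sigma^{1/2}b/\sigma$ is within squared distance $1024\delta^2m$ of some $v\in F_S$. Consequently,
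$$c_0\le\psi(v-g)\le2\psi(\Sigma^{1/2}b/\sigma-g)+2048\delta^2 .$$
For small $\delta$, the conclusion follows from (15). □

PROOF OF THEOREM 4. We have $\tau^2\le2\Phi_n$, and $\tau\le1/2$ for large $n$.

*Upper bound.* Every variable in (6) is bounded by 1 and lies within squared distance $w(r)+\tau^2$ of the subspace in Lemma 2(i). By Lemma 2(ii), the sequence (2) for $\nu'$ satisfies $w'(2r)\le4(w(r)+\tau^2)$. The quantity (3) for $\nu'$ is therefore at most $4\Phi_n+4R^2\tau^2$. Now apply Theorem 1.

*A family of problems.* For the lower bound, fix a prior $\pi$. Apply Lemma 4 with $t=L/n$, and write $w=w(r)$. Then
$$n\Phi_n\le2mL,\qquad\Phi_n\le2\Delta(r)^2w/m,\qquad m\le n\tau^2\le3m.\tag{17}$$
From now on, $x$ denotes a subvector of $m$ covariates attaining $w$, and $\Sigma=Exx^T$. Put $\eta=\kappa\Phi_n$, where $\kappa\le\min\{1/50,1/(2R^2)\}$ will be chosen below. Constants do not depend on $\kappa$ unless they carry it as a subscript. By (17), Lemma 5 applies and gives $\beta^\circ$ with $|\beta^\circ|\le\Delta(r)$. Put $\rho=\delta\sqrt{\eta/m}$.

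A *placement* $e$ consists of an injection $J:\{1,\dots,m\}\to\{1,\dots,K\}$ and signs $s_1,\dots,s_m$. It defines a design in $\mathcal N$ and a true parameter in $\Theta(\Delta)$ by
$$x'_{J(k)}=(1-\tau)s_kx_k+\tau z_{J(k)},\qquad\beta^*_{J(k)}=s_k\beta_k^\circ,$$
with $x_j'=\tau z_j$ and $\beta_j^*=0$ for all other $j$. For $\beta\in\mathbb R^K$, write $b_k=s_k\beta_{J(k)}$. Then $x'^T(\beta-\beta^*)=X+Y$, where
$$X=(1-\tau)x^T(b-\beta^\circ),\qquad Y=\tau z^T(\beta-\beta^*).$$

*Parameters that fit well.* The variable $Y$ is symmetric and independent of $X$. Thus (7) gives
$$d(p_\beta,p^*)^2\ge c\max\big(E\min\{1,X^2\},\ E\min\{1,Y^2\}\big).$$
Since $EY^4\le3(EY^2)^2$, the Paley–Zygmund inequality gives $E\min\{1,Y^2\}\ge\min\{1,EY^2\}/24$. Together with Lemma 5, these bounds provide $c_1>0$ such that every $\beta$ in
$$G_e=\{\beta:d(p_\beta,p^*)^2<c_1\eta\}$$
satisfies $\tau^2\|\beta-\beta^*\|^2\le\eta$ and has $|b_k|>\rho$ for more than $\delta m$ values of $k$. In particular,
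$$G_e\subset T:=\{\beta:\tau\|\beta\|\le\sqrt\eta+\tau R\}.$$
The set $T$ does not depend on $e$. By (17) and $\tau^2\le2\Phi_n$, the number of components of any $\beta\in T$ exceeding $\rho$ in absolute value is at most
$$\frac{2m}{\delta^2}\Big(\frac1{\tau^2}+\frac{R^2}\eta\Big)\le N:=C_\kappa n .$$

*Choosing the placement.* Define
$$B_e=\{\beta\in T:\ \max_k|b_k|\le\rho,\ b^T\Sigma b\le2m\rho^2\}.$$
Take $n_0$ so large that $N+m\le K/2$. Fix $\beta\in T$ and draw $e$ uniformly. A union bound over subsets of $\{1,\dots,m\}$ gives
$$P_e(\beta\in G_e)\le2^m(N/K)^{\delta m}.$$
With probability at least $2^{-m}$, the injection $J$ avoids all components exceeding $\rho$ in absolute value. Given such a $J$, the mean of $b^T\Sigma b$ over the signs is at most $m\rho^2$. Hence $P_e(\beta\in B_e)\ge2^{-m-1}$. Integrating both bounds over $T$ with respect to $\pi$, we find a placement with
$$\pi(G_e)\le8^m(N/K)^{\delta m}\pi(B_e).\tag{18}$$
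Fix this placement.

*The likelihood on $B_e$.* For $\beta\in B_e$, we have $|x^Tb|\le m\rho\le1$, so $|x'^T\beta^*+X|\le2R+1$. Also, for large $n$,
$$EX^2\le14\eta,\qquad EY^2\le2\eta+8R^2\tau^2\le\frac1{4\ln n}.$$
Hoeffding's inequality gives $P(|Y|>1)\le2n^{-2}$. Thus the event $\Omega_\beta$ that all $n$ observed values of $|x'^T\beta|$ are at most $2R+2$ has probability at least $1-2/n$.

This event depends only on the covariates, and the likelihood ratio $W_\beta$ satisfies $E^*\ln_+W_\beta\le1$. Therefore (8) and (17) give
$$E^*\big[I_{\Omega_\beta}\ln_+(1/W_\beta)\big]\le Cn(\eta+\tau^2)+1\le C(\kappa L+1)m .$$
By Markov's inequality, there is $C_1$ such that $P^*(W_\beta<e^{-D})\le1/8$ for all $\beta\in B_e$, where $D=C_1(\kappa L+1)m$.

By Fubini's theorem and Markov's inequality, each of the events
$$\int W_\beta\,d\pi\ge\tfrac12e^{-D}\pi(B_e),\qquad\int_{G_e}W_\beta\,d\pi\le4\pi(G_e)$$
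has probability at least $3/4$. Now use (18), $L\le3\ln K$ and $n/K\le K^{-u/(1+u)}$. With probability at least $1/2$,
$$\pi(G_e|D^n)\le\Big\{64e^{C_1}K^{3C_1\kappa}\big(C_\kappa K^{-u/(1+u)}\big)^\delta\Big\}^m .$$
This also holds if $\pi(B_e)=0$, since then $\pi(G_e)=0$.

Choose $\kappa$ so that $3C_1\kappa\le\delta u/\{2(1+u)\}$. Then choose $n_0$ so that the expression in braces is at most $1/2$. With probability at least $1/2$, the posterior puts at least half its mass outside $G_e$. Its risk is therefore at least $c_1\eta/4=c_1\kappa\Phi_n/4$. □

**8. Discussion.** For density fitting, collinearity enters the rate (3) only as a benefit. It allows a few selected variables to stand in for many omitted ones, and the posterior uses this without any help from the prior. An omitted variable need not have a small coefficient relative to the selected ones, which is why convergence is possible even when $\Delta(r)$ does not tend to zero.

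Theorem 4 identifies the best rate that a prior can guarantee over the family $\mathcal N$. It does not say that the posterior attains exactly this order at $\nu$ itself, where a favorable design may permit a smaller logarithmic factor. Theorems 1, 2, 3(i) and 5 hold for all $K$. Sharpness of the logarithm has been proved for $K\ge n$ in the worst design, and for $K\ge n^{1+u}$ around each design with $1/n\le\Phi_n\le1/\ln n$. We have not determined the sharp logarithmic factor outside these ranges, or the best dependence of the constants on $R$.
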